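\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\1{{\mathds 1}}
\newcommand\R{{\mathbb R}}
\newcommand\bbI{{\mathbb I}}
\newcommand\bbS{{\mathbb S}}
\newcommand\rd{{\mathrm d}}
\newcommand\re{{\mathrm e}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\infty}
\newcommand\kF{k_{\rm F}}
\newcommand\tr{\operatorname{tr}}

\title[Uniqueness and phase transitions in the HF electron gas]{Uniqueness and phase transitions in the translation-invariant Hartree-Fock electron gas at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

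\begin{document}

\begin{abstract}
We settle two conjectures of Gontier and Lewin on the translation-invariant Hartree-Fock gas. The first is true: above a fixed density, and at every positive temperature, the free energy has only one critical point, which is paramagnetic. The second, uniqueness of the no-spin minimiser at all densities and temperatures, is false, even for the three-dimensional Coulomb gas. For this gas, and for all interactions $|x|^{-s}$ with $0<s<\min(2,d)$, we determine the whole phase diagram at small $T>0$. Without spin, uniqueness fails at exactly one density. With spin, there are exactly two transitions, both of first order, and the gas is ferromagnetic between them. In the Coulomb case they lie asymptotically at $\frac{4\pi}{3}(T|\log T|)^3$ and at a distance of order $T^2/|\log T|$ below the zero-temperature critical density.
\end{abstract}

\maketitle

This article is about the equilibrium states of an infinite Fermi gas of density $\rho$ and temperature $T$, in the Hartree-Fock (HF) approximation and under the constraint of translation invariance. A state is a matrix-valued function of the momentum. The exchange energy tends to concentrate this function and to align the spins, whereas the entropy tends to spread it.

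The mathematical study of the model is due to Gontier and Lewin~\cite{GL}. For the three-dimensional Coulomb gas at $T=0$, they proved that there is a single transition, from a ferromagnetic to a paramagnetic state, at an explicit density $\rho_c$. At $T>0$ they showed that the minimiser is unique and paramagnetic when $T>C\rho^{1/3}\exp(-\alpha\rho^{1/6})$. A bound with the same exponential factor was obtained by Gontier, Hainzl and Lewin~\cite{GHL} without assuming translation invariance. In that setting some lower bound on $T$ is needed, because of Overhauser's instability~\cite{Overhauser}. To our knowledge, the rest of the positive temperature phase diagram has been studied only formally or numerically~\cite{HM,GL}.

Two conjectures were made in~\cite{GL}. One says that, for translation-invariant states, no condition on $T$ is needed at high density. We prove this, for a larger class of interactions and for all critical points. The other says that the model without spin has a unique minimiser for all $\rho$ and $T$. We disprove it. At low temperature there is a density at which a dilute Maxwellian gas and an almost full Fermi ball are both minimisers. The mechanism is the one found by Hertel and Thirring~\cite{HT} for gravitating fermions (see also~\cite{Chavanis}), acting here in momentum space. Non-uniqueness is also known for steady states of aggregation-diffusion equations~\cite{DYY}.

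We then count the minimisers at every density, for all small $T$, with and without spin. This confirms the sequence paramagnetic--ferromagnetic--paramagnetic seen numerically in~\cite{GL}. Together, our results give the phase diagram outside of a compact subset of the open quadrant $\{\rho>0,\ T>0\}$.

Our main tool is a comparison of one solution with the dilations of another. It is a version of the sliding method~\cite{BN}, and it replaces the spectral estimates used in~\cite{GL,GHL}.

\section{The translation-invariant model}

\subsection{Free energy and critical points}

Let $d\geq1$, and let $q\in\{1,2\}$ be the number of spin states. The case $q=1$ is the \emph{no-spin problem}. A state is a function $\gamma$ from $\R^d$ to the $q\times q$ hermitian matrices, with $0\leq\gamma\leq\bbI_q$ and finite density $\rho_\gamma:=(2\pi)^{-d}\int\tr\gamma$. The interaction enters through its Fourier transform $w$. Throughout the paper,
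\begin{equation}\label{eq:w}
w\in L^1(\R^d)+L^\ii(\R^d)\ \text{ is positive and radial non-increasing.}
\end{equation}
With $S(t):=-t\log t-(1-t)\log(1-t)$, the free energy per unit volume is
$$\cE(\gamma,T):=\frac1{(2\pi)^d}\int_{\R^d}\tr\Big(\frac{k^2}2\gamma-\frac12\gamma\,(w*\gamma)-T\,S(\gamma)\Big)\rd k,$$
and we study
$$\boxed{E_q(\rho,T):=\min\big\{\cE(\gamma,T),\ 0\leq\gamma\leq\bbI_q,\ \rho_\gamma=\rho\big\}.}$$
For $T>0$, a \emph{critical point} is a state which, for some chemical potential $\mu\in\R$, solves
\begin{equation}\label{eq:EL}
\gamma=f_T\Big(\frac{k^2}2-\mu-w*\gamma\Big),\qquad f_T(x):=\frac1{1+\re^{x/T}}.
\end{equation}

We write $B_r$ for the centred ball of radius $r$, and $B:=B_1$. For both values of $q$ we define $\kF=\kF(\rho)$ and $W$ by
$$|B_{\kF}|=(2\pi)^d\rho,\qquad W(r):=\int_{B_r}w(k)\,\rd k.$$
If $0\leq g\leq1$ and $\int g\leq|B_r|$, then $w*g$ is continuous and has a limit at infinity, and $0\leq w*g\leq W(r)$ by the bathtub principle~\cite{LL}.

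We pay special attention to the Riesz interactions
\begin{equation}\label{eq:Riesz}
w(k)=\kappa|k|^{s-d},\qquad \kappa>0,\quad 0<s<\min(2,d).
\end{equation}
The \emph{Coulomb case} is $d=3$, $s=1$, $\kappa=(2\pi^2)^{-1}$.

\subsection{Known properties of minimisers}

We use the following results. Statements of~\cite{GL} are numbered as in its arXiv version.

\begin{proposition}[{\cite[Lemma 1 and Theorems 2, 6, 13]{GL}}]\label{prop:GL}
Let $\rho>0$.

\noindent{\rm(i)} For all $T\geq0$, $E_q(\rho,T)$ has minimisers. After conjugation by a constant unitary matrix, each of them is diagonal with radial non-increasing entries. For $T>0$ they are critical points.

\noindent{\rm(ii)} The only minimiser of $e_0(\rho):=E_1(\rho,0)$ is $\1_{B_{\kF}}$. In the case~\eqref{eq:Riesz} this gives $e_0(\rho)=c_K\rho^{1+2/d}-c_X\rho^{1+s/d}$, with constants $c_K,c_X>0$.

\noindent{\rm(iii)} In the case~\eqref{eq:Riesz}, let
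$$\rho_c:=\Big(\frac{c_X}{c_K}\,\frac{1-2^{-s/d}}{1-2^{-2/d}}\Big)^{\frac d{2-s}}.$$
Up to spin rotations, the only minimiser of $E_2(\rho,0)$ is ${\rm diag}(\1_{B_{\kF}},0)$ for $\rho<\rho_c$, and $\1(|k|\leq2^{-1/d}\kF)\,\bbI_2$ for $\rho>\rho_c$. At $\rho_c$ the minimisers are these two states.
\end{proposition}

We also need two elementary strict inequalities, which we check in Appendix~\ref{app:zero}:
\begin{equation}\label{eq:strict}
e_0'(\rho)<0\quad\text{for }0<\rho\leq\rho_c,\qquad e_0''(\rho/2)>0\quad\text{for }\rho\geq\rho_c.
\end{equation}
In the Coulomb case, $e_0'(\rho)=\kF^2/2-\kF/\pi$, $c_X=\frac34(6/\pi)^{1/3}$ and $\rho_c=\frac{125}{24\pi^5}(1+2^{1/3})^{-3}$.

\section{Main results on uniqueness and on the phase diagram}

The first two theorems below are proved in Section~\ref{sec:high} and the other three in Section~\ref{sec:low}. A state is called \emph{paramagnetic} if it has the form $g\,\bbI_q$ with $g$ scalar, and \emph{ferromagnetic} otherwise.

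\subsection{Uniqueness at high density}

\begin{theorem}[Uniqueness and paramagnetism]\label{th:high}
There is $\delta>0$, depending only on $d$, with the following property. Let $w$ satisfy~\eqref{eq:w}, let $q\in\{1,2\}$, and let $(\rho,T)$ belong to
$$\boxed{\Omega:=\big\{(\rho,T)\in(0,\ii)^2,\quad W(\kF)<\max(T,\delta\kF^2)\big\}.}$$
Then there is exactly one critical point of density $\rho$, and it is the minimiser of $E_q(\rho,T)$. It equals $g\,\bbI_q$ with $g$ radial decreasing, and the operator
\begin{equation}\label{eq:L}
\phi\mapsto\frac{T}{g(1-g)}\phi-w*\phi
\end{equation}
is bounded from below by a positive constant on $L^2(\R^d)$. The map $(\rho,T)\mapsto(g,\mu)\in(L^1\cap L^\ii)\times\R$ is real-analytic on $\Omega$, with $\mu=\partial_\rho E_q$ and $\partial_\rho\mu>0$.
\end{theorem}

The set $\Omega$ contains all large densities, whatever the temperature, as soon as $W(r)=o(r^2)$ at infinity. If $w\leq\kappa_1|k|^{s_1-d}+\kappa_2|k|^{s_2-d}$ with $0<s_1\leq s_2<2$, then $W(\kF)\leq C(\rho^{s_1/d}+\rho^{s_2/d})$, so that
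$$\Omega\supset\big\{T>C\rho^{s_1/d}\ \text{ or }\ \rho>\rho_C\big\}$$
for suitable $C$ and $\rho_C$. This is the region conjectured in~\cite[Remark 12]{GL}. Theorems 9 and 10 of~\cite{GL} require $s_1>1$ or $w=\kappa|k|^{1-d}$. They exclude small temperatures at high density, except when $q=1$ and $s_1>1$, and for $q=2$ they deal with minimisers only.

For long range interactions we also have a statement with explicit constants.

\begin{theorem}[Explicit conditions for long range interactions]\label{th:explicit}
Assume~\eqref{eq:Riesz} with $s\leq1$. For all $T>0$ and $\mu\geq-\frac45T$, Equation~\eqref{eq:EL} has at most one solution, and it is paramagnetic.

In the Coulomb case, the critical point of density $\rho$ is unique and paramagnetic for all $T>0$ and $\rho\geq72/\pi^5$. This covers all Wigner-Seitz radii $r_s=(3/4\pi\rho)^{1/3}\leq1$.
\end{theorem}

In particular, uniqueness holds at all positive temperatures on the half-line $\mu\geq0$. No larger half-line has this property. Indeed, the ferromagnetic minimisers of Theorem~\ref{th:spin} below have chemical potentials tending to $e_0'(\rho)$ as $T\to0$, and $e_0'(\rho)\to0$ as $\rho\to0$.

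\subsection{Non-uniqueness for the no-spin model}

Conjecture 5 of~\cite{GL} states that, under~\eqref{eq:w}, $E_1(\rho,T)$ always has a unique minimiser. The next theorem disproves it and finds all the exceptions at low temperature. We set
$$\bar\rho(T):=\Big(\frac{d(2-s)}{2s\,c_X}\,T|\log T|\Big)^{d/s}.$$

\begin{theorem}[Phase transition without spin]\label{th:nospin}
Assume~\eqref{eq:Riesz}. There is $T_0>0$ such that, for $0<T<T_0$, the problem $E_1(\rho,T)$ has exactly two minimisers at one density $\rho_*(T)$, and exactly one at every other density. The derivative $\partial_\rho E_1$ exists for $\rho\neq\rho_*(T)$ and jumps at $\rho_*(T)$. As $T\to0$ we have $\rho_*(T)\sim\bar\rho(T)$. More precisely, $\rho=\rho_*(T)$ satisfies
\begin{equation}\label{eq:lower}
c_X\rho^{s/d}=T\Big(1+\log\frac{q\,(T/2\pi)^{d/2}}{\rho}\Big)+o(T)
\end{equation}
with $q=1$.
\end{theorem}

As $T\to0$, one of the two minimisers tends to zero uniformly. The other, as a function of $k/\kF$, tends to $\1_B$ in $L^1$.

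\subsection{Phase diagram at low temperature}

\begin{theorem}[Two first-order transitions with spin]\label{th:spin}
Assume~\eqref{eq:Riesz}. There is $T_0>0$ such that, for $0<T<T_0$, there exist $0<\rho_-(T)<\rho_+(T)<\rho_c$ with the following properties:
\begin{itemize}
\item for $\rho<\rho_-(T)$ and for $\rho>\rho_+(T)$, the minimiser of $E_2(\rho,T)$ is unique and paramagnetic;
\item for $\rho_-(T)<\rho<\rho_+(T)$, it is ferromagnetic, and unique up to spin rotations;
\item for $\rho=\rho_\pm(T)$, there are exactly two minimisers up to spin rotations, one of each kind.
\end{itemize}
The derivative $\partial_\rho E_2$ exists for $\rho\neq\rho_\pm(T)$ and jumps at $\rho_\pm(T)$. As $T\to0$, we have $\rho_+(T)\to\rho_c$ and $\rho_-(T)\sim\bar\rho(T)$, and $\rho_-(T)$ satisfies~\eqref{eq:lower} with $q=2$. For fixed $\rho<\rho_c$, the fraction $t(\rho,T)$ of minority spins satisfies
\begin{equation}\label{eq:pol}
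\lim_{T\to0}T\log t(\rho,T)=e_0'(\rho)<0.
\end{equation}
\end{theorem}

Thus $\rho_c$ is the smallest density above which the gas is paramagnetic for all $0<T<T_0$. The limit~\eqref{eq:pol} answers, to leading order, a question on the polarisation raised in~\cite[Section 2.5]{GL}.

In the Coulomb case $\bar\rho(T)=\frac{4\pi}3(T|\log T|)^3$. The position of the upper transition is governed by the anomalous law $T/|\log T|$ for the HF entropy. Its formal derivation goes back to Bardeen~\cite{Bardeen}, and we give a proof.

\begin{theorem}[The upper transition in the 3D Coulomb case]\label{th:Coulomb}
In the Coulomb case we have, as $T\to0$ and locally uniformly in $\rho>0$,
\begin{equation}\label{eq:Bardeen}
E_1(\rho,T)=e_0(\rho)-\Big(\frac{\pi\kF^2}{12}+o(1)\Big)\frac{T^2}{|\log T|}.
\end{equation}
In addition,
$$\rho_+(T)=\rho_c-\Big(\frac{5\pi\,2^{2/3}}{6(1+2^{1/3})}+o(1)\Big)\frac{T^2}{|\log T|}.$$
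\end{theorem}

\begin{remark}[What is left open]
For Riesz interactions, the points covered neither by Theorem~\ref{th:high} nor by Theorems~\ref{th:nospin} and~\ref{th:spin} form a compact subset of $(0,\ii)^2$. We do not describe the transitions in this set, in particular near the Curie temperature, and our $T_0$ is not explicit. We do not know whether the gas is paramagnetic for all $\rho\geq\rho_c$ when $T\geq T_0$.
\end{remark}

\section{Uniqueness at high density: proof of Theorems~\ref{th:high} and~\ref{th:explicit}}\label{sec:high}

\subsection{A comparison principle}\label{ssec:comp}

Let $\gamma_1,\gamma_2$ be two critical points at the same temperature, possibly equal, labelled so that $\mu_2\leq\mu_1=:\mu$. Let $g_1(k)$ be the \emph{smallest} eigenvalue of $\gamma_1(k)$ and $g_2(k)$ the \emph{largest} eigenvalue of $\gamma_2(k)$. We set $V_i:=w*g_i$ and $h_i:=k^2/2-\mu-V_i$. Since $w*\gamma_1\geq V_1\bbI_q$ and $w*\gamma_2\leq V_2\bbI_q$, Equation~\eqref{eq:EL} gives
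\begin{equation}\label{eq:subsuper}
g_1\geq f_T(h_1),\qquad g_2\leq f_T(h_2).
\end{equation}
Our aim is to show that $g_2\leq g_1$, for then
\begin{equation}\label{eq:chain}
\gamma_2\leq g_2\bbI_q\leq g_1\bbI_q\leq\gamma_1.
\end{equation}
When the two densities are equal, this forces $\gamma_1=\gamma_2=g_1\bbI_q$. Uniqueness and paramagnetism thus follow at once.

\begin{lemma}[Comparison]\label{lem:comp}
Let $M\geq\|V_2\|_\ii$. Then $g_2\leq g_1$ in each of the two cases
$$\text{\rm(a)}\ \ M<T,\qquad\qquad\text{\rm(b)}\ \ \mu\geq(d+1)M\ \text{ and }\ W(\sqrt{2dM})\leq M.$$
\end{lemma}

\begin{proof}
By~\eqref{eq:subsuper} it suffices to prove that $V_2\leq V_1$.

In case (a) we use the contraction argument of~\cite{GL}. Suppose that $m:=\sup(V_2-V_1)>0$. Then $g_1\geq f_T(h_2+m)\geq\re^{-m/T}g_2$. Hence $V_2-V_1\leq(1-\re^{-m/T})V_2\leq mM/T<m$, which is absurd.

In case (b) we put $A:=2dM$. Let $\tau$ be the smallest non-negative number such that
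\begin{equation}\label{eq:slide}
V_2(\re^\tau k)\leq V_1(k)+A\tau\qquad\text{for all }k\in\R^d.
\end{equation}
It exists since $V_2$ is bounded and continuous. Suppose that $\tau>0$. From~\eqref{eq:slide} we get
$$h_2(\re^\tau k)\geq h_1(k)+\tau(k^2-A).$$
For $k^2\geq A$ this gives $g_2(\re^\tau k)\leq g_1(k)$. For $k^2\leq A$ we have $h_1(k)\leq dM-\mu\leq-M$, and we use that
\begin{equation}\label{eq:fprime}
|f_T'(x)|\leq T^{-1}\re^{-M/T}\leq(\re M)^{-1}\qquad\text{for }x\leq-M.
\end{equation}
Altogether,
$$g_2(\re^\tau k)\leq g_1(k)+\frac{A\tau}{\re M}\,\1(k^2\leq A).$$
Since $w(\re^\tau\cdot)\leq w$ and $W(\sqrt A)\leq M$, we infer that
$$\re^{-d\tau}V_2(\re^\tau k)=\int_{\R^d}w\big(\re^\tau(k-p)\big)\,g_2(\re^\tau p)\,\rd p\leq V_1(k)+\frac{A\tau}{\re}.$$
Finally $(1-\re^{-d\tau})V_2\leq d\tau M=A\tau/2$, so that
$$V_2(\re^\tau k)\leq V_1(k)+\Big(\frac12+\frac1\re\Big)A\tau.$$
The map $\tau\mapsto V_2(\re^\tau\cdot)$ is continuous in $L^\ii$, and $\frac12+\frac1\re<1$. So~\eqref{eq:slide} holds for a slightly smaller $\tau$, a contradiction. Hence $\tau=0$.
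\end{proof}

\subsection{Uniqueness in $\Omega$}

We choose $\delta\leq1/(2d)$ so small that $2\re^{d+2}(2\pi\delta)^{d/2}\leq|B|$. Let $(\rho,T)\in\Omega$, let $\gamma_1,\gamma_2$ have density $\rho$, and let $M:=W(\kF)\geq\|V_2\|_\ii$. If $M<T$ we are in case (a).

Otherwise $T\leq M<\delta\kF^2$, and we check (b). First $2dM\leq\kF^2$, so $W(\sqrt{2dM})\leq M$. Next, suppose that $\mu<(d+1)M$. Since $w*\gamma_1\leq M$ and $T\leq M$, we would have
$$\gamma_1(k)\leq f_T\big(k^2/2-(d+2)M\big)\leq\re^{d+2-k^2/(2M)}.$$
Integrating the trace gives $|B|\kF^d\leq2\re^{d+2}(2\pi M)^{d/2}<|B|\kF^d$, which is impossible.

Lemma~\ref{lem:comp} therefore applies, and the critical point is unique and of the form $g\,\bbI_q$. By Proposition~\ref{prop:GL}(i) it exists and is the minimiser, and $g$ is radial non-increasing. So is $V:=w*g$. Then~\eqref{eq:EL} shows that $g$ is strictly decreasing.

\subsection{Non-degeneracy and analyticity}

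Let $a:=g(1-g)/T$, which has Gaussian decay, and $\cA u:=w*(au)$. We look for a function $u$ with $\inf u>0$ such that $\cA u$ is bounded and
\begin{equation}\label{eq:Schur}
\cA u\leq\vartheta u\qquad\text{for some }\vartheta<1.
\end{equation}
In case (a) we can take $u=1$. In case (b) we take $u:=A-k\cdot\nabla V\geq A$. This makes sense because $V$ is Lipschitz (Appendix~\ref{app:Lip}), and $\cA u$ is bounded. The inequality $\re^{-d\tau}V(\re^\tau\cdot)\leq w*\big(g(\re^\tau\cdot)\big)$ holds for $\tau\geq0$, with equality at $\tau=0$. Differentiating at $\tau=0$ we obtain, almost everywhere,
$$k\cdot\nabla V-dV\leq w*(k\cdot\nabla g)=-\cA u+w*\big(a\,(A-k^2)\big).$$
The last term is at most $A/\re$, by~\eqref{eq:fprime}. Hence $\cA u\leq u-(\frac12-\frac1\re)A$. As $\cA u$ is bounded, this implies~\eqref{eq:Schur}.

The Schur test with weight $au$ now gives $\int\overline\phi\,(w*\phi)\leq\vartheta\int|\phi|^2/a$. Since $1/a\geq4T$, the operator~\eqref{eq:L} is at least $4T(1-\vartheta)$. Moreover $\cA^n1\leq\vartheta^{n-1}\|\cA u\|_\ii/\inf u$. So $(1-\cA)^{-1}=\sum_{n\geq0}\cA^n$ is bounded and positivity preserving on $L^\ii$.

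We conclude as in~\cite{GL}. Written for $(V,\mu)\in L^\ii\times\R$, the equation and the density constraint form an analytic system, with linearisation
$$(v,m)\mapsto\Big((1-\cA)(v+m)-m\,,\ \frac q{(2\pi)^d}\int a\,(v+m)\Big).$$
It is invertible because $D:=q(2\pi)^{-d}\int a\,(1-\cA)^{-1}1$ is positive. The implicit function theorem and uniqueness give analyticity on the open set $\Omega$, as well as $\partial_\rho\mu=1/D>0$. Differentiating the free energy along the branch gives $\partial_\rho E_q=\mu$. This proves Theorem~\ref{th:high}.\qed

\subsection{Proof of Theorem~\ref{th:explicit}}

We keep the notation of Section~\ref{ssec:comp} and first show that $g_2\leq g_1$ when $\mu\geq-\frac45T$. By~\eqref{eq:subsuper} we have $g_1\geq c\,\re^{-k^2/2T}$ and $g_2\leq C\re^{-k^2/2T}$. Hence
$$Q(\lambda):=\sup_k\frac{g_2(\lambda k)}{g_1(k)}$$
is bounded and lower semi-continuous on $[1,\ii)$, and continuous on $(1,\ii)$. Let $\lambda\geq1$ be minimal with $Q(\lambda)\leq\lambda$, and suppose that $\lambda>1$. By homogeneity, $V_2(\lambda k)\leq\lambda^{1+s}V_1(k)\leq\lambda^2V_1(k)$. Therefore
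$$g_2(\lambda k)\leq f_T(\lambda^2y-\mu),\qquad y:=k^2/2-V_1(k).$$
For $x\geq1$ and $z:=-x^2y/T$ we compute
$$x\frac{\rd}{\rd x}\log f_T(x^2y-\mu)=\frac{2z}{1+\re^{z+\mu/T}}\leq\vartheta:=\max_{z'\geq0}\frac{2z'}{1+\re^{z'-4/5}}.$$
Here $\vartheta<1$, because $1+\re^{z'-4/5}-2z'\geq\frac75-2\log2>0$. Integrating over $x\in[1,\lambda]$ gives $Q(\lambda)\leq\lambda^\vartheta<\lambda$, which contradicts minimality. So $\lambda=1$ and~\eqref{eq:chain} holds. When $\mu_1=\mu_2$ the two solutions can be exchanged, and the first statement follows.

Now let $\gamma_1,\gamma_2$ have the same density $\rho$, in the Coulomb case, and let $M:=\|V_2\|_\ii$. By the above and Lemma~\ref{lem:comp}(a), we are done unless $\mu<-\frac45T$ and $T\leq M$. In that case
$$g_2(k)\leq f_T\big(k^2/2+\tfrac45T-M\big)=\int_0^1\1\big(|k|<r(t)\big)\,\rd t,$$
where $r(t)^2=2\big(M-\frac45T+T\log\frac{1-t}t\big)_+$. The function $(\log\frac{1-t}t)_+$ has norm $\pi/\sqrt6<1.3$ in $L^2(0,1)$, so $\|r\|_4^2<3M$. On the other hand $W(r)=2r/\pi$, so $M\leq\frac2\pi\|r\|_1\leq\frac2\pi\|r\|_4$. Thus $\|r\|_4<6/\pi$ and
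$$\rho\leq\frac{q}{6\pi^2}\|r\|_3^3<\frac{72}{\pi^5}.$$
This is excluded by assumption.\qed

\section{Detailed study of low temperatures: proof of Theorems~\ref{th:nospin}--\ref{th:Coulomb}}\label{sec:low}

In this section $w$ is given by~\eqref{eq:Riesz}. We fix $\rho_C>\rho_c$ so large that $\Omega$ contains $\{\rho>\rho_C\}$. By Theorem~\ref{th:high}, we only have to consider densities in the compact interval
$$I_T:=\{\rho\leq\rho_C,\ W(\kF)\geq T\}=[cT^{d/s},\rho_C].$$
We first show that minimisers have only three possible shapes when $T\to0$. Then we prove that there is at most one minimiser of each shape. Finally we show that the shapes appear in a definite order as $\rho$ increases.

\subsection{Rescaling}

By Proposition~\ref{prop:GL}(i) we may restrict ourselves to diagonal states. We view them as functions $g$ of $p=k/\kF$ on $\Lambda:=\R^d\times\{1,\dots,q\}$, and write $g=(g^\uparrow,g^\downarrow)$ when $q=2$. Convolutions and dilations act on each copy of $\R^d$ separately. With $\langle\phi\rangle:=|B|^{-1}\int_\Lambda\phi$, the constraints are $0\leq g\leq1$ and $\langle g\rangle=1$. Let $w_0:=|p|^{s-d}$ and
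$$K(g):=\tfrac12\langle p^2g\rangle,\qquad X(g):=\tfrac12\langle g\,(w_0*g)\rangle,\qquad\cS(g):=\langle S(g)\rangle.$$
The free energy per particle is
\begin{equation}\label{eq:scaled}
\kF^2K-\kappa\kF^sX-T\cS=\kappa\kF^s\,\cG,\qquad\boxed{\cG:=\eps K-X-\theta\cS,}
\end{equation}
where $\eps:=\kF^{2-s}/\kappa$ and $\theta:=T/(\kappa\kF^s)$. Both are bounded for $\rho\in I_T$, uniformly in $T$. A minimiser solves
$$g=f_\theta(h),\qquad h=\eps p^2/2-V-\mu,\qquad V=w_0*g,$$
with a rescaled multiplier $\mu$. The bathtub principle gives
\begin{equation}\label{eq:bath}
\|V\|_\ii\leq W_0\|g\|_\ii^{1-s/d}\leq W_0:=|\bbS^{d-1}|/s.
\end{equation}

Let $g_{\rm F}$ be the indicator function of $B$ in the first copy of $\R^d$. For $q=2$, let $g_{\rm P}$ be that of $B_{2^{-1/d}}$ in both copies. We set $K_0:=K(g_{\rm F})$, $X_0:=X(g_{\rm F})$ and $V_0:=w_0*\1_B$. Then $c_X\rho^{s/d}=\kappa\kF^sX_0$. The radial function $V_0$ is strictly decreasing. Differentiating the exchange energy of a ball with respect to its radius gives $V_0(1)=(1+s/d)X_0$ and
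\begin{equation}\label{eq:mu0}
e_0'(r^d\rho)=\kappa\kF^s\big(\eps r^2/2-r^sV_0(1)\big),\qquad r>0.
\end{equation}

The entropy is measured by
$$L:=1+\log\frac{q\,(2\pi\theta/\eps)^{d/2}}{|B|}=1+\log\frac{q\,(T/2\pi)^{d/2}}{\rho}.$$
We have $t-t\log t-t^2\leq S(t)\leq t-t\log t$. The upper bound and Jensen's inequality give, for every measurable $U\subset\Lambda$,
\begin{equation}\label{eq:Gibbs}
\big\langle\1_U\big(\eps p^2g/2-\theta S(g)\big)\big\rangle\geq\theta y(\log y-L),\qquad y:=\langle\1_Ug\rangle.
\end{equation}
The trial states $g_{\rm F}$ and $\exp(1-L-\eps p^2/2\theta)$ give
\begin{equation}\label{eq:trial}
\min\cG\leq\eps K_0-X_0,\qquad\min\cG\leq-\theta L+\theta\re^{1-L}\quad\text{if }L\geq1.
\end{equation}

\subsection{The three possible limits}

\begin{lemma}[Limits of minimisers]\label{lem:limits}
Let $T_n\to0$ and $\rho_n\in I_{T_n}$, and let $g_n$ be corresponding minimisers. Up to a subsequence and to an exchange of the spins, we have $\rho_n\to\rho_\ii$, $\eps_n\to\eps_\ii$, $\theta_nL_n\to\ell\in[0,\ii]$, and one of the following holds.
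\begin{itemize}
\item[\rm(D)] $\rho_\ii=0$, $\ell\geq X_0$, $L_n\to\ii$, $\|g_n\|_\ii\to0$ and $\|V_n\|_\ii=o(\theta_n)$.
\item[\rm(F)] $\theta_n\to0$, $\ell\leq X_0$ and $g_n\to g_{\rm F}$ in $L^1$. If $q=2$, then $\rho_\ii\leq\rho_c$.
\item[\rm(P)] $q=2$, $\theta_n\to0$, $\rho_\ii\geq\rho_c$ and $g_n\to g_{\rm P}$ in $L^1$.
\end{itemize}
If $g_\ii\in\{0,g_{\rm F},g_{\rm P}\}$ denotes the limit, then $V_n\to V_\ii:=w_0*g_\ii$ uniformly and $X(g_n)\to X(g_\ii)$.
\end{lemma}

\begin{proof}
The components of $g_n$ are radial non-increasing, hence $g_n\leq\min(1,|p|^{-d})$. By Helly's theorem we may assume that $g_n\to g_\ii$ almost everywhere, and so in $L^r$ for all $1<r<\ii$. As $w_0\in L^{r_1}+L^{r_2}$ with $1<r_1,r_2<\ii$, the potentials converge uniformly. Their limit vanishes at infinity, so $X(g_n)\to X(g_\ii)$. Let $x:=\langle g_\ii\rangle\leq1$. If $x=1$, the convergence also holds in $L^1$.

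Suppose first that $\rho_\ii>0$. Then $\eps_\ii>0$, $\theta_n\to0$ and $\ell=0$. For fixed $0<\eta<1$, inequality~\eqref{eq:Gibbs} with $\eta\eps$ in place of $\eps$ gives $\eta\eps_nK(g_n)-\theta_n\cS(g_n)\geq o(1)$. Hence
$$(1-\eta)\eps_nK(g_n)-X(g_n)\leq\cG(g_n)+o(1)\leq\min(\eps_\ii K-X)+o(1).$$
So $K(g_n)$ is bounded and $x=1$. By Fatou's lemma $g_\ii$ is a zero-temperature minimiser, and Proposition~\ref{prop:GL} gives (F) or (P).

Suppose now that $\rho_\ii=0$, so that $\eps_n\to0$. Since $L=\frac d2\log(\theta/\eps)+O(1)$ and $\theta_n$ is bounded, we have $\ell\geq0$. For the same reason, $\ell<\ii$ implies $\theta_n\to0$, and $\ell>0$ implies $L_n\to\ii$.

Assume that $\ell<\ii$. The entropy in a fixed ball is bounded. Using~\eqref{eq:Gibbs} outside of this ball, and then letting its radius tend to infinity, we find
$$\liminf\big(\eps_nK(g_n)-\theta_n\cS(g_n)\big)\geq-\ell(1-x).$$
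If $0\leq\phi\leq1$ is radial non-increasing on $\R^d$ with $\int\phi=|B_r|$, two applications of the bathtub principle give
$$\int\phi\,(w_0*\phi)\leq\int\phi\,(w_0*\1_{B_r})\leq\int_{B_r}w_0*\1_{B_r},$$
and the last inequality is strict unless $\phi=\1_{B_r}$. Summing over the spins gives $X(g_\ii)\leq X_0x^{1+s/d}$. For $x=1$ there is equality only if $g_\ii=g_{\rm F}$, up to exchanging the spins. Comparing with~\eqref{eq:trial}, we obtain
$$X_0x^{1+s/d}+\ell(1-x)\geq X(g_\ii)+\ell(1-x)\geq\max(X_0,\ell).$$
The left side is strictly convex in $x$. So either $x=1$, $\ell\leq X_0$ and (F) holds, or $x=0$, $\ell\geq X_0$ and $\|V_n\|_\ii\to0$.

In the latter case, and also when $\ell=\ii$, we have $\|V_n\|_\ii\leq\theta_nL_n/2$ for large $n$. We drop the index $n$. Integrating the inequality $g\geq\re^{-\eps p^2/2\theta}f_\theta(-\mu)$ gives $f_\theta(-\mu)\leq\re^{1-L}$. Hence
$$g\leq\re^{\|V\|_\ii/\theta}f_\theta(-\mu)\leq\re^{1-L/2}.$$
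Since $1/\theta\leq CL$, the bound~\eqref{eq:bath} gives $\|V\|_\ii/\theta\leq CL\re^{-(1-s/d)L/2}\to0$. This is (D).
\end{proof}

In cases (F) and (P), let $\Sigma\subset\Lambda$ be the boundary of the support of $g_\ii$. It is one sphere of radius $r_0=1$ in case (F), and two spheres of radius $r_0=2^{-1/d}$ in case (P). For small $\eta>0$, let $N_\eta$ be the set $\{||p|-r_0|\leq\eta\}$ in the copies of $\R^d$ which meet $\Sigma$.

\begin{lemma}[Estimates away from the Fermi surface]\label{lem:tails}
In cases {\rm(F)} and {\rm(P)}, $\mu_n\to\mu_\ii:=\eps_\ii r_0^2/2-r_0^sV_0(1)$. For each small $\eta>0$ there is $0<c<1$ such that, for large $n$,
\begin{equation}\label{eq:tails}
|h_n|\geq c(1+\eps_np^2)\ \text{ on }\Lambda\setminus N_\eta,\qquad\int_{\Lambda\setminus N_\eta}\re^{-(1-c)|h_n|/\theta_n}\leq\re^{-c/\theta_n}.
\end{equation}
Moreover $\cS(g_n)\to0$ and $\eps_nK(g_n)\to\eps_\ii K(g_\ii)$.
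\end{lemma}

\begin{proof}
At a point where $g_n\to1$ we eventually have $h_n<0$, and where $g_n\to0$ we eventually have $h_n>0$. Such points exist arbitrarily close to $\Sigma$, on both sides, which gives the limit of $\mu_n$. So $h_n$ converges locally uniformly to $h_\ii=\eps_\ii p^2/2-V_\ii-\mu_\ii$.

This function vanishes only on $\Sigma$. Indeed, it is strictly increasing in an occupied copy. In the empty copy (case (F) with $q=2$) it is positive because $\mu_\ii<0$. This last inequality is clear if $\eps_\ii=0$, and otherwise follows from~\eqref{eq:mu0} and~\eqref{eq:strict}. Since $h_n$ is radial increasing and $h_n\geq\eps_np^2/2-C$, the first bound in~\eqref{eq:tails} follows. It implies the second, with a smaller $c$, when $\eps_\ii>0$.

When $\eps_\ii=0$ it still controls the integral over any fixed ball. In this case $-\mu_\ii=(1+s/d)X_0>X_0\geq\ell$. For $c$ small and $r$ large we thus have $(1-c)h_n\geq\eps_np^2/4+X_0+3c$ on $\{|p|\geq r\}$. The integral over this set is at most $C\exp\big(L_n-(X_0+3c)/\theta_n\big)\leq\re^{-2c/\theta_n}$.

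Finally, $S(g_n)\leq(1+|h_n|/\theta_n)\re^{-|h_n|/\theta_n}$, so~\eqref{eq:tails} gives $\limsup\cS(g_n)\leq C\eta$ for every $\eta$. Similarly $\eps_np^2g_n\leq C\re^{-(1-c)h_n/\theta_n}$ for $|p|\geq2$, which gives the limit of the kinetic energy.
\end{proof}

\subsection{Uniqueness near a Fermi ball}

Lemma~\ref{lem:comp} cannot be used here, since uniqueness at fixed $\mu$ may fail. We dilate again, and this time we also exploit the density constraint.

\begin{lemma}[Local uniqueness]\label{lem:local}
Let $g_n$ and $\tilde g_n$ be minimisers for the same parameters $(\rho_n,T_n)$. If both sequences satisfy {\rm(F)}, or both satisfy {\rm(P)}, then $g_n=\tilde g_n$ for large $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $\eta$.} In case (P), differentiating~\eqref{eq:mu0} in $r$ and using~\eqref{eq:strict} shows that $\eps_\ii p^2-sV_\ii>0$ on $\Sigma$. We fix $\eta$ so that
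\begin{equation}\label{eq:etaP}
\min_{N_{2\eta}}\big(\eps_\ii p^2-sV_\ii\big)>0.
\end{equation}
In case (F), let $\omega_0$ be a unit vector. The divergence theorem for the field $(p-\omega_0)|p-\omega_0|^{s-d}$ on $B$ gives
$$sV_0(1)=\int_{\bbS^{d-1}}\frac{1-\omega_0\cdot\omega}{|\omega_0-\omega|^{d-s}}\,\rd\omega<\int_{\bbS^{d-1}}\frac{\rd\omega}{|\omega_0-\omega|^{d-s}}\in(0,\ii].$$
The inequality is obvious if the last integral is infinite, and otherwise follows by pairing $\omega$ with $-\omega$. By Fatou's lemma we can fix $\eta$ so that
\begin{equation}\label{eq:etaF}
m:=\inf_{|r-1|,|r'-1|\leq2\eta}\int_{\bbS^{d-1}}\frac{\rd\omega}{|r\omega_0-r'\omega|^{d-s}}>s\max_{N_{2\eta}}V_\ii.
\end{equation}

\emph{Step 2: the dilation parameter.} Suppose that $g_n\neq\tilde g_n$ along a subsequence. We drop the index $n$, and all the symbols $o(\cdot)$ refer to $n\to\ii$. We may assume that $\nu:=\mu-\tilde\mu\geq0$. Note that $\nu\to0$. Let $A:=sW_0+1$, and let $0\leq\chi\leq1$ be continuous on $\Lambda$, with $\chi=0$ on $N_\eta$ and $\chi=1$ outside of $N_{2\eta}$. We define $\tau$ as the smallest non-negative number such that
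\begin{equation}\label{eq:slide2}
u_\tau(p):=\tilde h(\re^\tau p)-h(p)\geq-A\tau\chi(p)\qquad\text{on }\Lambda.
\end{equation}
For fixed $\tau'>0$ we have $u_{\tau'}\geq V_\ii-V_\ii(\re^{\tau'}\cdot)-o(1)$ uniformly. The function $V_\ii-V_\ii(\re^{\tau'}\cdot)$ is non-negative, and has a positive minimum on $N_{2\eta}$. So $\tau'$ is admissible for large $n$. This shows that $\tau$ is well defined and tends to $0$. If $\tau=0$, then $\tilde g\leq g$, and $\tilde g=g$ as the masses are equal. Hence $\tau>0$.

We set $u:=u_\tau$ and $\phi:=g-\tilde g(\re^\tau\cdot)=f_\theta(h)-f_\theta(h+u)$. These two radial functions have the same sign, and $\int_\Lambda\phi=|B|(1-\re^{-d\tau})$. By the homogeneity of $w_0$,
\begin{equation}\label{eq:u}
u=\frac\eps2(\re^{2\tau}-1)p^2-(\re^{s\tau}-1)V+\re^{s\tau}w_0*\phi+\nu.
\end{equation}

\emph{Step 3: the mass of $\phi$ away from $\Sigma$.} The uniform convergence of the potentials gives $|u|\leq o(1)(1+\eps p^2)$. By~\eqref{eq:tails} we therefore have $|u|\leq c|h|/2$ outside of $N_\eta$. There the mean value theorem gives
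\begin{equation}\label{eq:phi}
\phi_\pm\leq\frac{\psi\,u_\pm}{1+\eps p^2},\qquad\psi:=\frac{1+\eps p^2}\theta\,\re^{-(1-c/2)|h|/\theta}\,\1_{\Lambda\setminus N_\eta}.
\end{equation}
By~\eqref{eq:tails} again, $\psi\leq C\re^{-(1-c)|h|/\theta}\1_{\Lambda\setminus N_\eta}$ tends to $0$ in $L^1\cap L^\ii$. In particular $\|w_0*\psi\|_\ii\to0$.

From~\eqref{eq:slide2} and~\eqref{eq:phi} we get $\phi_-\leq A\tau\psi$ on the whole of $\Lambda$. Hence
$$\|w_0*\phi_-\|_\ii=o(\tau),\qquad\int_\Lambda\phi_+=|\bbS^{d-1}|\,\tau+o(\tau).$$
Next, \eqref{eq:u} gives $u_+\leq2\tau\eps p^2+2w_0*\phi_++\nu$. Inserting this in~\eqref{eq:phi}, we find
$$\int_{\Lambda\setminus N_\eta}\phi_+\leq(2\tau+\nu)\|\psi\|_1+2\|w_0*\psi\|_\ii\int_\Lambda\phi_+=o(\tau+\nu).$$

\emph{Step 4: strict inequality.} By~\eqref{eq:u} and Step 3 we have, uniformly on $\Lambda$,
$$u\geq\tau(\eps p^2-sV_\ii)+w_0*\phi_++\nu-o(\tau).$$
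In particular $u>-A\tau$ everywhere. We claim that $u>0$ on $N_{2\eta}$. In case (P) this follows from~\eqref{eq:etaP}. In case (F), since $\phi_+$ is radial, we have on $N_{2\eta}$
$$w_0*\phi_+\geq\frac m{|\bbS^{d-1}|}\int_{N_\eta}\phi_+\geq m\tau-o(\tau+\nu).$$
Thus $u\geq\tau(m-sV_\ii)+\nu-o(\tau+\nu)$ there, which is positive by~\eqref{eq:etaF}.

For a fixed large $n$, inequality~\eqref{eq:slide2} is therefore strict at every point. Both sides are continuous in $(\tau,p)$, and $u_{\tau'}(p)\to+\ii$ as $|p|\to\ii$, uniformly in $\tau'\geq\tau/2$. So $\tau$ can be decreased, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{th:nospin} and~\ref{th:spin}}

We say that a minimiser has type F if $\langle|g-g_{\rm F}|\rangle\leq1/4$, possibly after exchanging the spins. It has type P if $\langle|g-g_{\rm P}|\rangle\leq1/4$, and type D otherwise. By Lemma~\ref{lem:limits}, a sequence of minimisers of one type with $T_n\to0$ can only fall in the case of the same name. In what follows $T$ is small. Uniformity in $\rho\in I_T$ is obtained by arguing by contradiction along sequences.

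\subsubsection{Uniqueness and location of each type}

At a given density there is at most one minimiser of each type, up to spin rotations. For F and P this is Lemma~\ref{lem:local}. For D it is Lemma~\ref{lem:comp}(a), which applies since $\|V\|_\ii=o(\theta)$, and which also shows that this minimiser is paramagnetic. A minimiser of type P is paramagnetic too, since by Lemma~\ref{lem:local} it is invariant under the exchange of the spins. For $q=2$, type F is clearly ferromagnetic.

We have $\theta L/X_0=TL/(c_X\rho^{s/d})$. The positive part of this quantity is non-increasing in $\rho$. At $\rho=z\bar\rho(T)$ it tends to $z^{-s/d}$ as $T\to0$. By Lemma~\ref{lem:limits},
\begin{itemize}
\item type D requires $\rho\leq(1+o(1))\bar\rho(T)$;
\item type F requires $\rho\geq(1-o(1))\bar\rho(T)$ and, if $q=2$, $\rho\leq\rho_c+o(1)$;
\item type P requires $\rho\geq\rho_c-o(1)$.
\end{itemize}

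Let $I_{\rm D},I_{\rm F},I_{\rm P}\subset I_T$ be the sets of densities at which each type occurs. They cover $I_T$. By the list above they are non-empty, except for $I_{\rm P}$ when $q=1$. They are also closed. Indeed, let $T$ be fixed and $\rho_j\to\rho$. The multipliers of the corresponding minimisers are bounded, by~\eqref{eq:bath} and the mass constraint, so these minimisers have a common Gaussian majorant. By Helly's theorem a subsequence converges in $L^1$ to a minimiser at density $\rho$, and $K$, $X$, $\cS$ converge along it. The type is preserved in the limit, since for small $T$ different types stay at a fixed positive distance from each other in $L^1$.

\subsubsection{Order of the phases}

Let $g,g'$ be minimisers at densities $\rho<\rho'$, with Fermi momenta $R<R'$. We use each as a trial state for the other in~\eqref{eq:scaled} and add the two inequalities:
$$(R'^2-R^2)\big(K(g')-K(g)\big)\leq\kappa(R'^s-R^s)\big(X(g')-X(g)\big).$$
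When $R'/R\to1$, this reads
\begin{equation}\label{eq:swap}
\big(2/s+o(1)\big)\,\eps\,\big(K(g')-K(g)\big)\leq X(g')-X(g).
\end{equation}

Suppose that, along a sequence $T\to0$, $g$ has type F and $g'$ has type D. Then both densities are equivalent to $\bar\rho(T)$, and~\eqref{eq:swap} applies. Its right side tends to $-X_0$. Its left side is at least $-C\eps K(g)$, which tends to $0$ by Lemma~\ref{lem:tails}. This is impossible.

Suppose next that $g$ has type P and $g'$ has type F. Then both densities tend to $\rho_c$, where
\begin{equation}\label{eq:Delta}
\eps_\ii\big(K_0-K(g_{\rm P})\big)=X_0-X(g_{\rm P})=:\Delta>0.
\end{equation}
In the limit, \eqref{eq:swap} gives $2\Delta/s\leq\Delta$, which contradicts $s<2$.

Hence $I_{\rm D}$, $I_{\rm F}$ and (for $q=2$) $I_{\rm P}$ are consecutive closed intervals, and two neighbours share exactly one point. We call these points $\rho_*(T)$ for $q=1$, and $\rho_-(T)<\rho_+(T)$ for $q=2$. This gives the number and the nature of the minimisers. It also gives $\rho_*\sim\rho_-\sim\bar\rho$ and $\rho_+\to\rho_c$.

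\subsubsection{The transitions are of first order}

We use the same two trial states, together with the compactness of minimisers at fixed $T$. They show that the right and left derivatives of $E_q/\rho$ with respect to $\kF$ are the minimum and the maximum of $\kappa\kF^{s-1}(2\eps K-sX)$ over the minimisers. These agree away from the critical densities. At $\rho_*$ and $\rho_-$, the quantity $2\eps K-sX$ is at least $-o(1)$ for type D, and tends to $-sX_0$ for type F. At $\rho_+$, the difference between its two values tends to $(2-s)\Delta>0$, by~\eqref{eq:Delta}. So the derivative jumps in each case.

\subsubsection{Proof of~\eqref{eq:lower} and~\eqref{eq:pol}}

At $\rho_*$ or $\rho_-$ we evaluate $\min\cG$ twice. The minimiser of type D has $X=o(\theta)$, so~\eqref{eq:Gibbs} and~\eqref{eq:trial} give $\min\cG=-\theta L+o(\theta)$. The minimiser of type F has $X\leq X_0$ and $\cS=o(1)$. Also $\eps=o(\theta)$, since $L\to\ii$. With~\eqref{eq:trial} this gives $\min\cG=-X_0+o(\theta)$. Hence $X_0=\theta L+o(\theta)$, which is~\eqref{eq:lower}.

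For fixed $\rho<\rho_c$ and small $T$, the minimiser has type F. Its minority potential tends to $0$ and $\mu\to\mu_\ii<0$. Hence, uniformly in $p$,
\begin{equation}\label{eq:minority}
g^\downarrow(p)=\exp\Big(\frac{\mu_\ii+o(1)-\eps p^2/2}\theta\Big).
\end{equation}
Integrating gives $\theta\log t\to\mu_\ii$, which is~\eqref{eq:pol} by~\eqref{eq:mu0}.

\subsubsection{Proof that $\rho_+(T)<\rho_c$}

Let $g$ be the minimiser of type F at $\rho_+$. Formula~\eqref{eq:minority} still holds, by~\eqref{eq:strict}. So $g^\downarrow$ contributes $O(\re^{-c/T})$ to the mass and to $K$, $X$ and $\cS$. We remove $g^\downarrow$ and dilate $g^\uparrow$ to restore the mass. The resulting state $\bar g$ satisfies $\cG(\bar g)\leq\min\cG+O(\re^{-c/T})$. Since $E_2\leq E_1$, and since there is also a paramagnetic minimiser at $\rho_+$, we obtain
\begin{equation}\label{eq:coex}
E_1(\rho_+,T)=E_2(\rho_+,T)+O(\re^{-c/T})=2E_1(\rho_+/2,T)+O(\re^{-c/T}).
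\end{equation}

The paramagnetic state with both components equal to $\bar g^\uparrow(2^{1/d}\cdot)$ has the same mass and entropy as $\bar g$. Comparing the two gives
$$\eps(1-2^{-2/d})K(\bar g)-(1-2^{-s/d})X(\bar g)\leq O(\re^{-c/T}).$$
Suppose that $\rho_+\geq\rho_c$, that is, $\eps(1-2^{-2/d})K_0\geq(1-2^{-s/d})X_0$. As $X(\bar g)\leq X_0$, we deduce that
\begin{equation}\label{eq:toosharp}
\tfrac12\big\langle|p^2-1|\,|\bar g-g_{\rm F}|\big\rangle=K(\bar g)-K_0=O(\re^{-c/T}).
\end{equation}
On the other hand, convolution with $w_0$ maps $L^1\cap L^\ii$ boundedly into the H\"older space $C^{0,s/2}$. So $|h|\leq\theta$ on a shell of width $cT^{2/s}$ around the zero set of $h$, whose radius tends to $1$. On this shell $1/4\leq g^\uparrow\leq3/4$. The left side of~\eqref{eq:toosharp} is then at least $cT^{4/s}$, a contradiction. This completes the proof of Theorems~\ref{th:nospin} and~\ref{th:spin}.\qed

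\subsection{Proof of Theorem~\ref{th:Coulomb}}

We go back to the unscaled variables, view radial functions as functions of $r=|k|$, and put $\lambda:=|\log T|$. Let $g=f_T(h)$ be a no-spin minimiser, with $\rho$ in a compact subset of $(0,\ii)$. We enlarge $\rho_C$ if necessary. By Lemmas~\ref{lem:limits} and~\ref{lem:tails}, $h$ vanishes at a radius $r_*=\kF+o(1)$. Since $h'=r-V'\geq r$, we have, as in~\cite{GHL},
\begin{equation}\label{eq:hlower}
|h(r)|\geq|r^2-r_*^2|/2.
\end{equation}

The potential of the ball $B_{r'}$ is $\frac1\pi\big(r'+\frac{r'^2-r^2}{2r}\log\big|\frac{r+r'}{r-r'}\big|\big)$. We write $g=\int\1_{B_{r'}}\,\rd\sigma(r')$, where $\rd\sigma=|g'|\,\rd r'$ has mass at most one. Then, almost everywhere,
\begin{equation}\label{eq:Vprime}
-\pi V'(r)=\int J(r'/r)\,\rd\sigma(r'),\qquad J(x):=\frac{1+x^2}2\log\Big|\frac{1+x}{1-x}\Big|-x.
\end{equation}
We have $J(x)=\log_+(1/|1-x|)+O(1)$, uniformly on $(0,\ii)$.

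Let $v:=\|V'\|_\ii$, which is finite by Appendix~\ref{app:Lip}. From $|g'|\leq T^{-1}\re^{-|h|/T}(r+v)$ and~\eqref{eq:hlower} we get $r|g'(r)|\leq C(1+v)/T$. In the variable $x=r'/r$, the measure $\sigma$ thus has a density at most $D:=2C(1+v)/T$ on $[\frac12,\frac32]$. Splitting the integral at $|1-x|=1/D$ shows that~\eqref{eq:Vprime} is at most $\log D+O(1)$. Hence $\pi v\leq\lambda+\log(1+v)+O(1)$, and so $\pi v\leq(1+o(1))\lambda$.

Conversely, let $I:=\{|r-r_*|\leq T\lambda^2\}$. By~\eqref{eq:hlower}, $\sigma(I)\to1$, and the complement of $I$ contributes $O(T^2)$ to the entropy. For $r\in I$, formula~\eqref{eq:Vprime} then gives $-\pi V'(r)\geq(1-o(1))\lambda$. Therefore $h'=(1+o(1))\lambda/\pi$ uniformly on $I$. The change of variable $x=h(r)/T$ and the identity $\int_\R S(f_1(x))\,\rd x=\pi^2/3$ yield
$$\frac1{(2\pi)^3}\int_{\R^3}S(g)=(1+o(1))\,\frac{\kF^2}{2\pi^2}\,\frac{\pi T}\lambda\,\frac{\pi^2}3=(1+o(1))\,\frac{\pi\kF^2T}{6\lambda}.$$
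The function $T\mapsto E_1(\rho,T)$ is concave, and it is continuous at $0$ by Lemma~\ref{lem:tails}. Its derivative is minus the entropy for almost every $T$. Integrating in $T$ gives~\eqref{eq:Bardeen}.

Finally, let $b:=2^{1/3}$ and $k_c:=(3\pi^2\rho_c)^{1/3}=\frac5{2\pi(1+b)}$. The function $F(\rho):=e_0(\rho)-2e_0(\rho/2)$ vanishes at $\rho_c$, with
$$F'(\rho_c)=(b^2-1)\frac{k_c^2}2-(b-1)\frac{k_c}\pi=\frac{(b-1)k_c}{4\pi}.$$
By~\eqref{eq:coex} and~\eqref{eq:Bardeen}, $F(\rho_+)=-(1+o(1))\frac\pi{12}(2-b^2)k_c^2\,T^2/\lambda$. Since $2-b^2=b^2(b-1)$, we conclude that $\rho_c-\rho_+\sim\frac13\pi^2b^2k_c\,T^2/\lambda$, as claimed.\qed

\appendix

\section{Proof of the inequalities~\eqref{eq:strict}}\label{app:zero}

For $x\in(0,1]\cup\{2\}$ and $0\leq\zeta\leq1$, let
$$U_x(\zeta):=\frac{(1+\zeta)^{1+x}+(1-\zeta)^{1+x}-2}{2^{1+x}-2}=\sum_{n\geq1}c_n(x)\zeta^{2n}.$$
The coefficients are non-negative, have sum $1$, and satisfy
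$$c_{n+1}(x)=\frac{(2n-1-x)(2n-x)}{(2n+1)(2n+2)}\,c_n(x).$$
In particular $U_1=U_2=\zeta^2$. We take $x=s/d$ and $y=2/d$, so that $x<\min(1,y)$. The ratio $c_n(y)/c_n(x)$ is then non-increasing in $n$ and not constant. So the probability distribution $c(x)$ strictly dominates $c(y)$ stochastically, and $c_1(x)<c_1(y)$. It follows that
$$U_x<U_y\ \text{ on }(0,1),\qquad U_x''(0)<U_y''(0),\qquad U_x'(1)>U_y'(1).$$
Now, for some $C_\rho>0$,
$$e_0\Big(\frac{1+\zeta}2\rho\Big)+e_0\Big(\frac{1-\zeta}2\rho\Big)-2e_0\Big(\frac\rho2\Big)=C_\rho\Big(\big(\rho/\rho_c\big)^{y-x}U_y(\zeta)-U_x(\zeta)\Big).$$
This recovers Proposition~\ref{prop:GL}(iii). At $\rho=\rho_c$, the derivative at $\zeta=1$ gives $e_0'(\rho_c)<0$, and the second derivative at $\zeta=0$ gives $e_0''(\rho_c/2)>0$. Each of $e_0'$ and $e_0''$ changes sign only once, from negative to positive, and~\eqref{eq:strict} follows.\qed

\section{The exchange potential is Lipschitz}\label{app:Lip}

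Let $w$ satisfy~\eqref{eq:w}, let $g$ be a scalar solution of~\eqref{eq:EL}, and let $V=w*g$. We write $w=w_1+w_2$ with $w_2=\min(w,N)$, where $N$ is so large that $\|w_1\|_1\leq T$. On every straight line $w_2$ has total variation at most $2N$. Since $g$ has a Gaussian majorant, it follows that $w_2*g$ is Lipschitz. With $\omega_z(F):=\|F(\cdot+z)-F\|_\ii$, we therefore have
$$\omega_z(V)\leq T\omega_z(g)+C|z|.$$
On the other hand, $V$ is bounded and $|f_T'|\leq1/(4T)$, so~\eqref{eq:EL} gives
$$\omega_z(g)\leq\frac{\omega_z(V)}{4T}+C|z|.$$
Together these imply $\omega_z(V)\leq C'|z|$.\qed

\end{document}
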